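\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,mathtools,enumitem,amssymb}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{{\mathbf B}}
\newcommand{\K}{{\mathscr K}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\rU}{{\mathrm U}}
\newcommand{\rS}{{\mathrm S}}
\newcommand{\rY}{{\mathrm Y}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kalg}{\mathfrak k}
\newcommand{\palg}{\mathfrak p}
\newcommand{\malg}{\mathfrak m}
\newcommand{\zk}{\mathfrak z(\mathfrak k)}
\newcommand{\Y}{\mathrm Y_{\hbar}(\g)}
\newcommand{\Ltw}{\mathfrak g[u]^{\check\omega}}
\newcommand{\ad}{\operatorname{ad}}
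\newcommand{\gr}{\operatorname{gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfG}{\mathsf G}
\newcommand{\sfK}{\mathsf K}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the classification of twisted Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix an involution of a complex simple Lie algebra $\mathfrak g$. K.~Lu
has determined all homogeneous right coideal subalgebras of the Yangian
that quantize the corresponding twisted current algebra, and has shown
that they have PBW bases and are mutually isomorphic. We give a shorter
proof of these results, for all involutions and all parameters. It uses
no presentation of the twisted current algebra and no Kac--Moody theory.
The PBW property is read off from the value at infinity of one explicit
$K$-matrix on Drinfeld's module $\mathfrak g\oplus\mathbb C$. The
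isomorphisms come from the highest weight line of a module on which the
generators $\mathcal J(x)$ act by zero. Both modules are constructed
directly from the relations of the Yangian.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\subsection{Background}

Drinfeld's Yangian \cite{Dri85} deforms the enveloping algebra of the
current algebra $\g[u]$. An involution of $\g$ singles out a twisted
current subalgebra, whose quantum counterparts are coideal subalgebras
known as twisted Yangians. For classical Lie algebras they were first
obtained from the reflection equation \cite{Ols92,MR02,GR16}. Generators
for an arbitrary symmetric pair were found by Delius, MacKay and Short
\cite{DMS01,Mac02}. Belliard and Regelskis \cite{BR17} studied their
relations and included the identity involution, and Huang and Lu
\cite{HL26} added a central correction to the generators. Lu \cite{Lu26}
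then proved that, after allowing a spectral shift, these constructions
give exactly the homogeneous coideal quantizations of the twisted current
algebra. For a recent use of this classification, see
\cite[Rem.~5.12]{Reg26}.

\subsection{Motivation}

Two steps of the classification appear to require control of all
relations among the generators. First, the generated subalgebra must not
be too large: when the leading terms of a polynomial in the generators
cancel, the leading term of what remains must again belong to the
enveloping algebra of the twisted current algebra. Second, the
isomorphisms between different members of the family are built from
certain characters, and these must be well defined.

In \cite[\S\S3, 5 and~6]{Lu26}, both steps rest on a presentation of the
twisted current algebra by affine Serre relations, obtained from Kac's
classification of finite-order automorphisms and the Gabber--Kac theorem.
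The weights of these relations are analyzed in the affine root system,
two nested inductions rule out a failure of $\hbar$-saturation, and the
relations are then lifted in order to construct the characters. Our aim
is to show that neither step needs any relations of the twisted algebra.
Each follows from a computation of a few lines in one Yangian module.

\subsection{Main results}

Let $\omega$ be an involution of a finite-dimensional complex simple Lie
algebra $\g$, with fixed subalgebra $\kalg$ and $(-1)$-eigenspace
$\palg$. Denote the center of $\kalg$ by $\zk$. The invariant form
$(\cdot,\cdot)$ is scaled so that short roots have squared length $2$,
and $C_\g$, $C_\kalg$ are the Casimir elements it defines. The twisted
current algebra is
\[
 \Ltw=\kalg[u^2]\oplus u\palg[u^2]\subset\g[u].
\]
Let $\Y$ be the homogeneous Yangian, with spectral translations
$\sigma_c$; see \S\ref{ssec:yangian}. As in \cite{Lu26}, a
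\emph{homogeneous coideal quantization} of $\Ltw$ means a graded unital
$\C[\hbar]$-subalgebra $B\subset\Y$ with three properties: it is free as
a graded $\C[\hbar]$-module, it satisfies $\Delta(B)\subset B\otimes\Y$,
and the natural map $B/\hbar B\to\Y/\hbar\Y=\rU(\g[u])$ is injective with
image $\rU(\Ltw)$.

For $\omega\ne\id$, $a\in\C$ and $\K\in\zk$, write $\B_{a,\K}$ for the
$\C[\hbar]$-subalgebra generated by $\kalg$ and the elements
\[
 b_{a,\K}(y)=\mathcal J(y)-\tfrac14\hbar[y,C_\kalg]
   +\hbar\bigl(ay+[\K,y]\bigr)\qquad(y\in\palg).
\]
We reprove the two main theorems of \cite[\S1.3]{Lu26}.

\begin{maintheorem}[Lu; nontrivial involutions]\label{thm:main}
Assume $\omega\ne\id$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each $\B_{a,\K}$ is a homogeneous coideal quantization of $\Ltw$.
If an ordered homogeneous basis of $\Ltw$ is lifted to homogeneous
elements of $\B_{a,\K}$, then the ordered monomials in the lifts are a
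$\C[\hbar]$-basis of $\B_{a,\K}$.
\item Given a homogeneous coideal quantization $B$ of $\Ltw$, there is
exactly one pair $(a,\K)\in\C\times\zk$ with $B=\B_{a,\K}$.
\item For any two pairs $(a_0,\K_0)$ and $(a_1,\K_1)$, the assignments
\[
 x\mapsto x+(\K_1-\K_0,x)1\quad(x\in\kalg),\qquad
 b_{a_0,\K_0}(y)\mapsto b_{a_1,\K_1}(y)\quad(y\in\palg)
\]
extend to an isomorphism $\Phi:\B_{a_0,\K_0}\to\B_{a_1,\K_1}$ of graded
$\C[\hbar]$-algebras, and
$\Delta\circ\Phi=(\Phi\otimes\sigma_{a_1-a_0})\circ\Delta$.
\end{enumerate}
\end{maintheorem}

For $\omega=\id$, take dual bases $\{x_r\}$, $\{x^r\}$ of $\g$, and define
$c_\g\neq0$ by $\sum_r[x_r,[x^r,x]]=c_\g x$. Write $\B_a^{\mathrm{ev}}$ for
the $\C[\hbar]$-subalgebra generated by $\g$ and the elements
\[
 \mathcal G_a(x)=\frac1{c_\g}\sum_r[\mathcal J(x_r),\mathcal J([x^r,x])]
 -\tfrac14\hbar[\mathcal J(x),C_\g]+2a\hbar\mathcal J(x)+a^2\hbar^2x
 \qquad(x\in\g).
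\]

\begin{maintheorem}[Lu; the identity involution]\label{thm:identity}
The map $a\mapsto\B^{\mathrm{ev}}_a$ is a bijection from $\C$ onto the set
of homogeneous coideal quantizations of $\g[u^2]$. Each
$\B^{\mathrm{ev}}_a$ has PBW bases as in
Theorem~\textup{\ref{thm:main}(i)}. The automorphism $\sigma_{a_1-a_0}$
fixes $\g$, sends $\mathcal G_{a_0}(x)$ to $\mathcal G_{a_1}(x)$, and
restricts to an isomorphism
$\B^{\mathrm{ev}}_{a_0}\to\B^{\mathrm{ev}}_{a_1}$ of graded algebras.
\end{maintheorem}

The main idea is the following. Set $\hbar=1$, and let $A$ be the
subalgebra with all parameters zero. Since $A$ is a coideal, its
associated graded algebra is $\rU(\mathfrak l)$ for a graded Lie
subalgebra $\mathfrak l\subset\g[u]$. The adjoint representation is
faithful on $\g$, so one module containing it suffices to determine
$\mathfrak l$. On $\g\oplus\C$, the actions of $A$ with spectral
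parameters $z$ and $-z$ are intertwined by an explicit matrix $\sfK(z)$,
which tends to $\omega$ on $\g$ as $z\to\infty$. If $xu^n\in\mathfrak l$,
the leading term of the intertwining equation says that
$\omega(x)=(-1)^nx$. Hence $\mathfrak l=\Ltw$. The characters, in turn,
are realized on invariant lines in Yangian modules, so they are
automatically well defined. They give the isomorphisms, and these carry
the PBW property to all other parameters.

Besides basic Lie theory and one theorem of Steinberg on Weyl groups, we
use only the facts about $\Y$ recalled in \S\ref{ssec:yangian}, which are
already needed to state the theorems. No result on twisted Yangians is
assumed. The method does not yield the presentations by generators and
relations that \cite{Lu26} obtains in addition to the two theorems.

Several ingredients are known, although we include their proofs. The
module $\g\oplus\C$ is due to Drinfeld \cite[Thm.~8]{Dri85}. Another
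uniform construction is given in \cite{KMP19}, and the root system
identity behind ours also occurs in the study of the WDVV equations
\cite{MH03}. Lemma~\ref{lem:evaluation} is a variant, for complex highest
weights, of \cite[Thm.~7]{Dri85}. For $\omega\ne\id$, the matrix $\sfK(z)$
is the one found by MacKay \cite[\S4]{Mac02} by means of branching graphs.
Taking top coefficients in a spectral parameter is a familiar way to prove
PBW theorems for Yangians; see, for example, \cite{Naz99}. The coproduct
formulas go back to \cite{DMS01,BR17}. From \cite{Lu26} we take the use of
relative primitives in Section~\ref{sec:classification} and the formula
that turns a character into an isomorphism. What is new here is the use of
the $K$-matrix and of the invariant lines in place of the affine Serre
relations.

\subsection{Organization}

Section~\ref{sec:preliminaries} sets up notation and reduces the problem
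to $\hbar=1$. Section~\ref{sec:criterion} contains the $K$-matrix
criterion. Theorem~\ref{thm:main}(ii) is proved in
Section~\ref{sec:classification}, parts (i) and (iii) in
Section~\ref{sec:existence}, and Theorem~\ref{thm:identity} in
Section~\ref{sec:identity}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Coideal subalgebras of enveloping algebras}

Associative subalgebras are always unital. In any Hopf algebra we put
$\nabla(X)=\Delta(X)-X\otimes1-1\otimes X$. Part (a) of the next lemma is
\cite[Lem.~2.1]{Lu26}, and part (b) is a form of the Milnor--Moore theorem
\cite{MM65}.

\begin{lemma}\label{lem:primitives}
Let $\mathfrak a$ be a complex Lie algebra.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\mathfrak l\subset\mathfrak a$ is a Lie subalgebra and
$X\in\rU(\mathfrak a)$ has
$\nabla(X)\in\rU(\mathfrak l)\otimes\rU(\mathfrak a)$, then
$X\in\rU(\mathfrak l)+\mathfrak a$.
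\item Every right coideal subalgebra $H\subset\rU(\mathfrak a)$ equals
$\rU(H\cap\mathfrak a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Symmetrization identifies the coalgebras
$\rU(\mathfrak l)\subset\rU(\mathfrak a)$ with
$\rS(\mathfrak l)\subset\rS(\mathfrak a)$. View $X$ as a polynomial in a
basis $\{a_i\}$ of $\mathfrak a$ that contains a basis of $\mathfrak l$.
The component of $\Delta(X)$ in $\rS(\mathfrak a)\otimes\mathfrak a$ is
$\sum_i\partial_iX\otimes a_i$, so every $\partial_iX$ lies in
$\rS(\mathfrak l)$. For $a_j\notin\mathfrak l$ we get
$\partial_i\partial_jX=\partial_j\partial_iX=0$ for all $i$. Thus
$\partial_jX$ is constant, as required.

(b) Put $\mathfrak l=H\cap\mathfrak a$. We show that $X\in H$ lies in
$\rU(\mathfrak l)$ by induction on its PBW degree $n\geqslant1$. The first
tensor factors of $\nabla(X)$ can be taken in $H$ and of PBW degree less
than $n$, hence in $\rU(\mathfrak l)$. By (a), $X=X'+x$ with
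$X'\in\rU(\mathfrak l)$ and $x\in\mathfrak a$. Then
$x=X-X'\in H\cap\mathfrak a=\mathfrak l$.
\end{proof}

\subsection{Symmetric pairs}\label{ssec:pairs}

The decomposition $\g=\kalg\oplus\palg$ is orthogonal. In particular the
Killing form of $\g$ is nondegenerate on $\kalg$, so $\kalg$ is reductive
\cite[Ch.~I, \S6, Prop.~5]{Bou89}, and $\kalg=\zk\oplus[\kalg,\kalg]$ is
an orthogonal sum. Let $\{v_r\}$, $\{v^r\}$ be dual bases of $\kalg$. We
have $C_\g=\sum_rx_rx^r$ and $C_\kalg=\sum_rv_rv^r$, and we put
\[
 \Omega_\g=\sum_rx_r\otimes x^r=\tfrac12\nabla(C_\g),\qquad
 \Omega_\kalg=\sum_rv_r\otimes v^r=\tfrac12\nabla(C_\kalg).
\]
Set
\[
 (d,\malg)=(1,\palg)\quad\text{if }\omega\ne\id,\qquad
 (d,\malg)=(2,\g)\quad\text{if }\omega=\id.
\]
If $\omega\ne\id$, then $\palg+[\palg,\palg]$ is a nonzero ideal of $\g$,
so $[\palg,\palg]=\kalg$; also $[\kalg,\palg]=\palg$, because
$[\g,\g]=\g$. In both cases, therefore, $\kalg$ and $u^d\malg$ generate the
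Lie algebra $\Ltw$.

\subsection{The Yangian}\label{ssec:yangian}

Fix a Cartan subalgebra $\h\subset\g$, a system of positive roots, and root
vectors with $(x_\alpha^+,x_\alpha^-)=1$. For $t\in\h$ let
$\nu(t)=\frac12\sum_{\alpha>0}\alpha(t)x_\alpha^-x_\alpha^+$. The
$\C[\hbar]$-algebra $\Y$ has generators $x$ and $\mathcal J(x)$, both linear
in $x\in\g$. Its relations are those of $\rU(\g)$, the relations
$[x,\mathcal J(x')]=\mathcal J([x,x'])$, and
\begin{align}
 [\mathcal J(t),\mathcal J(t')]&=\hbar^2[\nu(t'),\nu(t)]\quad(t,t'\in\h)
   &&\text{if }\g\not\cong\mathfrak{sl}_2,\label{eq:cartan}\\
 [[\mathcal J(e),\mathcal J(f)],\mathcal J(h)]
   &=\hbar^2\bigl(f\mathcal J(e)-\mathcal J(f)e\bigr)h
   &&\text{if }\g=\mathfrak{sl}_2.\label{eq:sl2}
\end{align}
We use the following standard facts; see \cite[\S5]{GWX25} and
\cite{Lev93,GNW18}. With $\deg x=0$ and $\deg\mathcal J(x)=\deg\hbar=1$,
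the algebra $\Y$ is a graded Hopf algebra in which
\begin{equation}\label{eq:coproduct}
 \nabla(x)=0,\qquad
 \nabla(\mathcal J(x))=\tfrac12\hbar[x\otimes1,\Omega_\g].
\end{equation}
It is free over $\C[\hbar]$, and $x\mapsto x$, $\mathcal J(x)\mapsto xu$
identifies $\Y/\hbar\Y$ with $\rU(\g[u])$. For $c\in\C$ there is a graded
Hopf algebra automorphism $\sigma_c$ that fixes $\g$ and sends
$\mathcal J(x)$ to $\mathcal J(x)+c\hbar x$.

Let $\rY=\Y/(\hbar-1)\Y$. Denote by $J(x)$ the image of $\mathcal J(x)$ and
by $F_n$ the image of $\Y_n$. Thus $F_n$ is spanned by the words with at
most $n$ letters $J(x)$, and
$\Delta(F_n)\subset\sum_{i}F_i\otimes F_{n-i}$. A nonzero homogeneous
element is never divisible by $\hbar-1$, so we may identify
\[
 \Y=\bigoplus_{n\geqslant0}F_n\hbar^n\subset\rY[\hbar],\qquad
 \mathcal J(x)=\hbar J(x),\qquad F_0=\rU(\g),\qquad \gr\rY=\rU(\g[u]).
\]
The \emph{symbol} of $X\in F_n$ is its class in $F_n/F_{n-1}$.

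Both of our module constructions use the $\g$-submodule
$N\subset\Lambda^2\g$ generated by $\Lambda^2\h$. The Lie bracket
$\Lambda^2\g\to\g$ vanishes on $N$. The $\g$-module map
$x\wedge x'\mapsto[J(x),J(x')]$ sends $\Lambda^2\h$ into
$\rU(\g)\subset\rY$ by \eqref{eq:cartan}. It therefore restricts to a
$\g$-module map
\begin{equation}\label{eq:Gamma}
 \Gamma:N\longrightarrow\rU(\g),\qquad
 \Gamma(t\wedge t')=[\nu(t'),\nu(t)]\quad(t,t'\in\h).
\end{equation}
For $\g=\mathfrak{sl}_2$ we have $N=0$.

\subsection{Filtered quantizations}

Give a subalgebra $A\subset\rY$ the filtration $A\cap F_n$, and put
$A_\hbar=\bigoplus_n(A\cap F_n)\hbar^n\subset\Y$. By construction,
\[
 A_\hbar\cap\hbar\Y=\hbar A_\hbar,\qquad
 A_\hbar/\hbar A_\hbar=\gr A\subset\rU(\g[u]).
\]
We call $A$ a \emph{filtered quantization} if it is a right coideal and
$\gr A=\rU(\Ltw)$. The next lemma records the usual properties of the Rees
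construction.

\begin{lemma}\label{lem:rees}
Let $A\subset\rY$ be a subalgebra.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Homogeneous elements of $A_\hbar$ whose reductions generate the
algebra $\gr A$ generate the $\C[\hbar]$-algebra $A_\hbar$. If the
reductions are a basis of $\gr A$, the elements are a $\C[\hbar]$-basis of
$A_\hbar$.
\item $A$ is a right coideal if and only if $A_\hbar$ is one, and in that
case so is $\gr A$.
\item The homogeneous coideal quantizations of $\Ltw$ are precisely the
algebras $A_\hbar$ with $A$ a filtered quantization. They all have PBW
bases as in Theorem~\textup{\ref{thm:main}(i)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An element of $A_\hbar$ of degree $n$ agrees with a polynomial,
respectively a linear combination, in the given elements up to $\hbar$
times an element of $A_\hbar$ of degree $n-1$. Induction gives generation
and spanning. A nontrivial linear relation, divided by the largest possible
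power of $\hbar$, stays nontrivial modulo $\hbar$.

(b) Apply (a) to $A$ and to $\rY$. It shows that $A_\hbar$ is spanned by a
subset of a homogeneous $\C[\hbar]$-basis of $\Y$. This subset specializes
to a basis of $A$ at $\hbar=1$ and of $\gr A$ at $\hbar=0$. The coideal
property means that certain structure constants of $\Delta$ vanish. These
are scalar multiples of powers of $\hbar$, so they vanish identically if
they vanish at $\hbar=1$.

(c) Let $B=\bigoplus_nA_n\hbar^n$ be a homogeneous coideal quantization.
The equality $B\cap\hbar\Y=\hbar B$ says that $A_n\cap F_{n-1}=A_{n-1}$.
Hence $B=A_\hbar$ for $A=\bigcup_nA_n$. Everything else follows from (a),
(b) and the PBW theorem for $\rU(\Ltw)$.
\end{proof}

\section{Drinfeld's module and a \texorpdfstring{$K$}{K}-matrix criterion}
\label{sec:criterion}

Here $\omega$ is any involution, and $\omega=\id$ is allowed.

\subsection{The module \texorpdfstring{$\g\oplus\C$}{g+C}}

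Let $V=\g\oplus\C\one$ be the sum of the adjoint and trivial $\g$-modules.

\begin{lemma}[Drinfeld]\label{lem:adjoint}
For a suitable $\kappa\in\C$, the formulas
\[
 J(x)\one=x,\qquad J(x)w=\kappa(x,w)\one\qquad(x,w\in\g)
\]
extend the action of $\g$ on $V$ to a representation $\rho$ of $\rY$.
\end{lemma}

\begin{proof}
The formulas are $\g$-equivariant for every $\kappa$, and they give
\begin{equation}\label{eq:JJ}
 [J(x),J(x')]\one=0,\qquad
 [J(x),J(x')]w=\kappa\bigl((x',w)x-(x,w)x'\bigr).
\end{equation}
For $\mathfrak{sl}_2$ take $\kappa=0$. Then both sides of \eqref{eq:sl2}
act by zero, since $hV\subset\g$.

Otherwise we must check \eqref{eq:cartan}. Each side is a commutator of
operators that preserve the one-dimensional root spaces, so it kills them.
Each side also kills $\one$. On $\h$, the operator $\nu(t)$ is symmetric,
because
\[
 (\nu(t)w,w')=\tfrac12\sum_{\alpha>0}\alpha(t)\alpha(w)\alpha(w')
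 \qquad(w,w'\in\h).
\]
Thus $t\wedge t'\mapsto[\nu(t'),\nu(t)]|_\h$ is a map
$\Lambda^2\h\to\mathfrak{so}(\h)$. It commutes with the Weyl group, because
the map $\Gamma$ in \eqref{eq:Gamma} commutes with the adjoint group of
$\g$. By Steinberg's theorem \cite[Thm.~5.1.4]{GP00}, the nonzero exterior
powers of the reflection representation of an irreducible Weyl group are
irreducible over $\C$. By Schur's lemma, our map is $\kappa$ times the
isomorphism $t\wedge t'\mapsto(t',\cdot)t-(t,\cdot)t'$ for some
$\kappa\in\C$. In view of \eqref{eq:JJ}, this $\kappa$ works.
\end{proof}

\subsection{The criterion}

Put $\rho_z=\rho\circ\sigma_z$, so that $\rho_z(x)=\rho(x)$ and
$\rho_z(J(x))=\rho(J(x))+z\rho(x)$. For $X\in F_n$, the operator
$\rho_z(X)$ is a polynomial in $z$ of degree at most $n$. Its coefficient
of $z^n$ is the image of the symbol of $X$ under the homomorphism
$\rU(\g[u])\to\End V$, $xu^r\mapsto\rho(x)$. Both assertions are clear for
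words in the generators, and they follow in general by linearity.

\begin{proposition}[$K$-matrix criterion]\label{prop:criterion}
Let $A\subset\rY$ be a right coideal subalgebra such that $\gr A$ contains
$\kalg$ and $u^d\malg$. Let $\sfK(z)$ be a rational function with values in
$\End V$, regular at $\infty$, with $\sfK(\infty)w=\omega(w)$ for all
$w\in\g$. Suppose that
\begin{equation}\label{eq:intertwine}
 \sfK(z)\rho_z(X)=\rho_{-z}(X)\sfK(z)
\end{equation}
for all $X$ in a generating set of $A$. Then $A$ is a filtered
quantization.
\end{proposition}

\begin{proof}
Equation \eqref{eq:intertwine} is preserved by sums and products, so it
holds on $A$. By Lemmas~\ref{lem:rees}(b) and~\ref{lem:primitives}(b),
$\gr A=\rU(\mathfrak l)$ for the graded Lie algebra
$\mathfrak l=\gr A\cap\g[u]$, and $\mathfrak l\supset\Ltw$ by
\S\ref{ssec:pairs}. Let $xu^n\in\mathfrak l$ be the symbol of
$X\in A\cap F_n$. Divide \eqref{eq:intertwine} by $z^n$ and let
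$z\to\infty$. This gives
\[
 \sfK(\infty)\rho(x)=(-1)^n\rho(x)\sfK(\infty).
\]
Applied to $w\in\g$, it reads $[\omega(x),\omega(w)]=(-1)^n[x,\omega(w)]$.
As $\g$ has zero center, $\omega(x)=(-1)^nx$, that is, $xu^n\in\Ltw$.
\end{proof}

\section{Classification of the embeddings}\label{sec:classification}

\subsection{Endomorphisms of the isotropy module}

For $T\in\End_\kalg(\palg)$, let $T^*\in\End_\kalg(\palg)$ be its adjoint
with respect to the invariant form. The following facts are classical;
compare \cite[Lem.~4.1]{Lu26}.

\begin{lemma}\label{lem:isotropy}
Assume $\omega\ne\id$, and let $T\in\End_\kalg(\palg)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $T^*=-T$, then $T=\ad\K|_\palg$ for a unique $\K\in\zk$.
\item If $T^*=T$, then $T$ is a scalar. In particular, $C_\kalg$ acts on
$\palg$ by a scalar $c_\palg$.
\item If $\zk\ne0$, then $\zk=\C Z$ for some $Z$ with $(\ad Z)^2=1$ on
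$\palg$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\kalg$ and $y,y'\in\palg$ we have
$([Ty,y'],x)=(y,T^*[y',x])=([y,T^*y'],x)$. Hence
\begin{equation}\label{eq:transpose}
 [Ty,y']=[y,T^*y'].
\end{equation}

(a) By \eqref{eq:transpose}, extending $T$ by zero on $\kalg$ gives a
derivation of $\g$. It equals $\ad\K$ for a unique $\K\in\g$. Since it
commutes with $\omega$ and kills $\kalg$, we have $\K\in\zk$.

(b) After subtracting an eigenvalue, we may assume that
$\mathfrak n=\ker T\ne0$. For $y_1,y_2,y_3\in\palg$ put
\[
 \theta(y_1,y_2,y_3)=[[Ty_1,y_2],y_3]-T[[y_1,y_2],y_3].
\]
Take the Jacobi identity for $Ty_1,y_2,y_3$, and subtract $T$ applied to
the one for $y_1,y_2,y_3$. By equivariance and \eqref{eq:transpose}, the
result is $\theta(y_1,y_2,y_3)=-\theta(y_3,y_1,y_2)$. Using this three
times gives $\theta=0$. Therefore
$[[\mathfrak n,\palg],\palg]\subset\mathfrak n$, and
$\mathfrak n+[\mathfrak n,\palg]$ is a nonzero ideal of $\g$. Thus
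$\mathfrak n=\palg$.

(c) The Killing form is nondegenerate on $\zk$, so there is $Z\in\zk$ with
$\operatorname{tr}(\ad Z)^2=\dim\palg$. For $\K\in\zk$, the operator
$\ad Z\ad\K$ on $\palg$ is symmetric, hence a scalar $\lambda$. For $\K=Z$
the trace shows that $\lambda=1$. For general $\K$ it follows that
$\ad\K=\lambda\ad Z$, so $\K=\lambda Z$.
\end{proof}

\subsection{Lifts of the generators}

The next lemma covers both kinds of involution. Define
$j:\malg\to F_{d-1}$ by $j(w)=w$ if $d=1$, and by $j(w)=J(w)$ if $d=2$.

\begin{lemma}\label{lem:lift}
Let $\sfb:\malg\to F_d$ be a $\kalg$-module map such that $\sfb(w)$ has
symbol $wu^d$ and $\nabla(\sfb(w))\in\rU(\kalg)\otimes\rY$. Let $A$ be a
filtered quantization. For each $w\in\malg$ there is a unique $Tw\in\malg$
with $\sfb(w)+j(Tw)\in A$. The map $T$ lies in $\End_\kalg(\malg)$, and
$A_\hbar$ is generated by $\kalg$ and the elements
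$\hbar^d(\sfb(w)+j(Tw))$.
\end{lemma}

\begin{proof}
From $\gr A=\rU(\Ltw)$ we get $A\cap F_{d-1}=\rU(\kalg)$. In particular
$A\cap j(\malg)=0$, which gives uniqueness.

Choose $X\in A\cap F_d$ with symbol $wu^d$. This symbol is primitive, so
$\nabla(X)\in F_{d-1}\otimes\rY$. Also $\nabla(X)\in A\otimes\rY$, and hence
$\nabla(X)\in\rU(\kalg)\otimes\rY$. Consequently $S=X-\sfb(w)\in F_{d-1}$
satisfies $\nabla(S)\in\rU(\kalg)\otimes F_{d-1}$. By
Lemma~\ref{lem:primitives}(a), the symbol of $S$ in degree $d-1$ lies in
$\rU(\kalg)+\g[u]$. For $d=1$ this means $S\in\rU(\kalg)+\palg$, and for
$d=2$ it means $S\in\rU(\g)+J(\g)$. So $S\in\rU(\kalg)+j(\malg)$ in both
cases. As $\rU(\kalg)\subset A$, the element $Tw$ exists.

Since $A$ is a subspace stable under $\ad\kalg$, uniqueness forces $T$ to
be linear and equivariant. The last assertion is Lemma~\ref{lem:rees}(a).
\end{proof}

\subsection{The parameters}

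Assume $\omega\ne\id$, and write $b_{a,\K}(y)=\hbar\,\sfb_{a,\K}(y)$, where
\[
 \sfb_{a,\K}(y)=J(y)-\tfrac14[y,C_\kalg]+ay+[\K,y]\in F_1.
\]
This is $\kalg$-equivariant in $y\in\palg$, and
$\sigma_c\circ\sfb_{a,\K}=\sfb_{a+c,\K}$. The component of
$[y\otimes1,\Omega_\g]=-[1\otimes y,\Omega_\g]$ in $\palg\otimes\kalg$ is
$[y\otimes1,\Omega_\kalg]$, and its component in $\kalg\otimes\palg$ is
$-[1\otimes y,\Omega_\kalg]$. Therefore \eqref{eq:coproduct} gives
\begin{equation}\label{eq:coaction}
 \nabla(\sfb_{a,\K}(y))
 =\tfrac12[y\otimes1-1\otimes y,\Omega_\kalg]
  -\tfrac12[y\otimes1+1\otimes y,\Omega_\kalg]
 =\sum_rv_r\otimes[v^r,y].
\end{equation}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(ii)}]
By Lemma~\ref{lem:rees}(c), $B=A_\hbar$ for a filtered quantization $A$.
Apply Lemma~\ref{lem:lift} with $\sfb=\sfb_{0,0}$. Splitting $T$ into its
symmetric and skew parts, Lemma~\ref{lem:isotropy} gives
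$T=a+\ad\K|_\palg$ for a unique pair $(a,\K)$. Then $B=\B_{a,\K}$. If also
$B=\B_{a',\K'}$, then $\sfb_{a',\K'}(\palg)\subset A$. Hence
$T=a'+\ad\K'|_\palg$, and $(a',\K')=(a,\K)$.
\end{proof}

\section{Existence and change of parameters}\label{sec:existence}

We continue to assume $\omega\ne\id$. Let $A_{a,\K}\subset\rY$ be the
subalgebra generated by $\kalg$ and $\sfb_{a,\K}(\palg)$. It is a right
coideal by \eqref{eq:coaction}, and $\B_{a,\K}\subset(A_{a,\K})_\hbar$.

\subsection{Zero parameters}

\begin{proposition}\label{prop:zero}
The algebra $A_{0,0}$ is a filtered quantization.
\end{proposition}

\begin{proof}
Let $P\in\End_\kalg(\kalg)$ be the operator by which
$\frac14(C_\kalg-c_\palg)$ acts on $\kalg\subset V$. For $y,y'\in\palg$ and
$x\in\kalg$, Lemma~\ref{lem:adjoint} shows that $\rho_z(\sfb_{0,0}(y))$
acts by
\[
 \one\mapsto y,\qquad x\mapsto[y,(z-P)x],\qquad
 y'\mapsto(z+P)[y,y']+\kappa(y,y')\one.
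\]
Define
\[
 \sfK(z)=(z-P)(z+P)^{-1}\ \text{ on }\kalg,\qquad
 \sfK(z)=-1\ \text{ on }\palg\oplus\C\one.
\]
This operator commutes with $\kalg$, and $\sfK(\infty)$ equals $\omega$ on
$\g$. For $X=\sfb_{0,0}(y)$, both sides of \eqref{eq:intertwine} act by
\[
 \one\mapsto-y,\qquad x\mapsto-[y,(z-P)x],\qquad
 y'\mapsto(z-P)[y,y']-\kappa(y,y')\one.
\]
So Proposition~\ref{prop:criterion} applies.
\end{proof}

\subsection{Characters}

If $\zk\ne0$, we fix $Z$ as in Lemma~\ref{lem:isotropy}(c). The eigenvalues
$-1,0,1$ of $\ad Z$ then define a grading
$\g=\palg^-\oplus\kalg\oplus\palg^+$.

\begin{lemma}\label{lem:evaluation}
Suppose that $\zk\ne0$, and let $\D\in\zk$. There are a $\rY$-module $L$
with $J(\g)L=0$ and a nonzero vector $\xi\in L$ such that $\palg^+\xi=0$
and $x\xi=(\D,x)\xi$ for $x\in\kalg$.
\end{lemma}

\begin{proof}
\emph{Step 1: every $\kalg$-invariant alternating form $\beta$ on $\g$
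vanishes on $N$.}
Invariance under $Z$ gives $\beta(\kalg,\palg)=0$. On $\kalg$, the
expression $\beta([x,x'],x'')$ is skew in $x,x'$ and, by invariance,
symmetric in $x',x''$. It is therefore zero. Since $[\kalg,\kalg]$ has
codimension one in $\kalg$, we get $\beta(\kalg,\kalg)=0$. On $\palg$,
Lemma~\ref{lem:isotropy}(a) gives $\beta(y,y')=([\K,y],y')$ for some
$\K\in\zk$. Thus $\beta=(\K,[\cdot,\cdot])$ on all of $\g$, and the bracket
vanishes on $N$.

\emph{Step 2: construction of $L$.}
The conditions on $\xi$ define a one-dimensional module over
$\kalg\oplus\palg^+$. Let $M=\rU(\palg^-)\xi$ be the induced $\g$-module.
As a $\kalg$-module, $M=\C\xi\oplus\palg^-M$. Hence the coefficient of
$\xi$ in $\Gamma(\eta)\xi$ is a $\kalg$-invariant linear function of
$\eta\in N$. Extend it by zero on a $\g$-stable complement of $N$ in
$\Lambda^2\g$. Step~1 shows that it vanishes. In other words,
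$E=\Gamma(N)$ satisfies $E\xi\subset\palg^-M$.

Because $E$ is stable under $\ad\g$, the subspace $EM$ is a $\g$-submodule,
and
\[
 EM=E\,\rU(\palg^-)\xi=\rU(\palg^-)E\xi\subset\palg^-M.
\]
So $\xi$ is nonzero in $L=M/EM$. By \eqref{eq:Gamma}, the right side of
\eqref{eq:cartan} acts by zero on $L$. Setting $J(\g)=0$ on $L$ therefore
respects all relations of $\rY$.
\end{proof}

\begin{lemma}\label{lem:character}
For $a\in\C$ and $\K,\D\in\zk$, there is an algebra homomorphism
$\chi:A_{a,\K}\to\C$ with $\chi(x)=(\D,x)$ for $x\in\kalg$ and
$\chi(\sfb_{a,\K}(y))=0$ for $y\in\palg$.
\end{lemma}

\begin{proof}
If $\D=0$, take the counit. Otherwise let $\xi\in L$ be as in
Lemma~\ref{lem:evaluation}. In $\rU(\g)$ we have
$[C_\kalg,y]=c_\palg y+2\sum_r[v_r,y]v^r$. Writing
$\K+\frac12\D=\lambda Z$, we obtain, for $s\in\C$,
\[
 \sigma_s(\sfb_{a,\K}(y))\,\xi
 =\bigl((a+s+\tfrac14c_\palg)y+\lambda[Z,y]\bigr)\xi.
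\]
This is zero for $y\in\palg^+$. If $s=\lambda-a-\frac14c_\palg$, it is also
zero for $y\in\palg^-$. For this $s$, the line $\C\xi$ is stable under
$\sigma_s(A_{a,\K})$, and we define $\chi$ by $\sigma_s(X)\xi=\chi(X)\xi$.
\end{proof}

\subsection{Arbitrary parameters}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(iii)}]
Put $A=A_{a_0,\K_0}$, $A'=A_{a_1,\K_1}$, $\D=\K_1-\K_0$ and
$\sigma=\sigma_{a_1-a_0}$. Let $\chi:A\to\C$ be the character of
Lemma~\ref{lem:character}. Following \cite[\S5.4]{Lu26}, consider the
homomorphism
\[
 \Phi=(\chi\otimes\sigma)\circ\Delta:A\longrightarrow\rY.
\]
It sends $x\in\kalg$ to $x+(\D,x)1$. By \eqref{eq:coaction}, it sends
$\sfb_{a_0,\K_0}(y)$ to $\sfb_{a_1,\K_0}(y)+[\D,y]=\sfb_{a_1,\K_1}(y)$.
Exchanging the two pairs of parameters gives its inverse, so $\Phi$ is an
isomorphism $A\to A'$. Coassociativity gives
\[
 \Delta\circ\Phi
 =(\chi\otimes\sigma\otimes\sigma)\circ(\Delta\otimes\id)\circ\Delta
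 =(\Phi\otimes\sigma)\circ\Delta.
\]
Since
$\Delta(A\cap F_n)\subset(A\otimes\rY)\cap(\rY\otimes F_n)=A\otimes F_n$,
the map $\Phi$ preserves the filtration, and so does its inverse. It thus
induces a graded isomorphism $\Phi:A_\hbar\to A'_\hbar$. This acts on the
generators as required, so it maps $\B_{a_0,\K_0}$ onto $\B_{a_1,\K_1}$.
The coproduct identity persists, because an equality between graded maps
can be tested at $\hbar=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(i)}]
Proposition~\ref{prop:zero} and Lemma~\ref{lem:rees}(a) give
$(A_{0,0})_\hbar=\B_{0,0}$. The isomorphism
$(A_{0,0})_\hbar\to(A_{a,\K})_\hbar$ just constructed turns this into
$(A_{a,\K})_\hbar=\B_{a,\K}$. Reducing modulo $\hbar$, we see that
$\gr A_{a,\K}$ is generated by $\kalg$ and $u\palg$. Hence $A_{a,\K}$ is a
filtered quantization, and Lemma~\ref{lem:rees}(c) finishes the proof.
\end{proof}

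\section{The case of the identity involution}\label{sec:identity}

Now let $\omega=\id$. Write $\mathcal G_a(x)=\hbar^2\sfG_a(x)$. The map
$\sfG_a:\g\to F_2$ is $\g$-equivariant, and $\sfG_a(x)$ has symbol $xu^2$.

\begin{lemma}\label{lem:G}
We have $\sfG_a=\sigma_a\circ\sfG_0$ and
$\nabla(\sfG_0(x))\in\rU(\g)\otimes\rY$.
\end{lemma}

\begin{proof}
For $p,q\in\g$ we have
\[
 \sigma_a([J(p),J(q)])=[J(p),J(q)]+2aJ([p,q])+a^2[p,q],
\]
while $\sigma_a$ fixes $[J(x),C_\g]$. Modulo $\rU(\g)\otimes\rY$, formula
\eqref{eq:coproduct} gives
\begin{align*}
 \nabla([J(p),J(q)])
 &\equiv\tfrac12\sum_rJ\bigl([p,[q,x_r]]-[q,[p,x_r]]\bigr)\otimes x^r
 =\tfrac12[J([p,q])\otimes1,\Omega_\g],\\
 \nabla([J(x),C_\g])&\equiv2[J(x)\otimes1,\Omega_\g].
\end{align*}
Both claims follow by summing over $(p,q)=(x_r,[x^r,x])$ and using
$\sum_r[x_r,[x^r,x]]=c_\g x$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:identity}}]
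The assertions about $\sigma_{a_1-a_0}$ follow from Lemma~\ref{lem:G}. The
same lemma shows that the subalgebra $A\subset\rY$ generated by $\g$ and
$\sfG_0(\g)$ is a right coideal, and that
$\rho_z(\sfG_0(x))=\rho(\sfG_z(x))$. By \eqref{eq:JJ}, this operator acts by
\[
 \one\mapsto(2z+\tfrac14c_\g)x,\qquad
 w\mapsto R_xw+z^2[x,w]+(2z-\tfrac14c_\g)\kappa(x,w)\one\quad(w\in\g),
\]
where $R_x\in\End\g$ does not depend on $z$. Define
\[
 \sfK(z)=1\ \text{ on }\g,\qquad
 \sfK(z)=\frac{c_\g+8z}{c_\g-8z}\ \text{ on }\C\one.
\]
This commutes with $\g$. For $X=\sfG_0(x)$, both sides of
\eqref{eq:intertwine} act by
\[
 \one\mapsto(2z+\tfrac14c_\g)x,\qquad
 w\mapsto R_xw+z^2[x,w]-(2z+\tfrac14c_\g)\kappa(x,w)\one.
\]
By Proposition~\ref{prop:criterion} and Lemma~\ref{lem:rees},
$\B_0^{\mathrm{ev}}=A_\hbar$ is a homogeneous coideal quantization. So is
$\B_a^{\mathrm{ev}}=\sigma_a(\B_0^{\mathrm{ev}})$, because $\sigma_a$ is a
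graded Hopf algebra automorphism that reduces to the identity modulo
$\hbar$. Lemma~\ref{lem:rees}(c) provides the PBW bases.

Conversely, any homogeneous coideal quantization of $\g[u^2]$ has the form
$A'_\hbar$ for a filtered quantization $A'$. Apply Lemma~\ref{lem:lift} to
$A'$ with $\sfb=\sfG_0$. By Schur's lemma, $T=2a$ for some $a\in\C$. Since
$\sfG_a(x)=\sfG_0(x)+2aJ(x)+a^2x$ and $\g\subset A'$, we get
$A'_\hbar=\B_a^{\mathrm{ev}}$. The uniqueness of $T$ gives the uniqueness
of $a$.
\end{proof}

\end{document}
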